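\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\SO}{StrOrth}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\uu}{\mathfrak u}
\newcommand{\B}{\mathcal B_\theta}
\newcommand{\T}{\mathcal T_\theta}
\newcommand{\M}{\mathcal M}
\newcommand{\Ht}{\widetilde H}

\begin{document}

\title[Quantum Cartan Subalgebras from Homogeneous Components]{Quantum Cartan Subalgebras from Homogeneous Components of a Coideal}
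\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B37, Secondary 17B10, 17B22}
\keywords{Quantum symmetric pairs, coideal subalgebras, Cartan subalgebras}

\begin{abstract}
Letzter proved that a quantum symmetric pair coideal subalgebra contains a polynomial ring which deforms the enveloping algebra of a Cartan subalgebra and acts semisimply on finite-dimensional unitary modules. We give a short proof of her theorem, including the description and the uniqueness of the generators. A right coideal is the direct sum of its intersections with the spaces $G^-K_{-\lambda}U^+$. Up to a constant, each generator is one such component of a quantum root vector evaluated at the generators of the coideal. Commutativity follows because a component is determined by its leading term. The necessary strongly orthogonal roots are produced by a single induction.
\end{abstract}

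\maketitle
\tableofcontents

\section{Introduction}

Quantum symmetric pairs first appeared in the 1990's, in the work of Noumi and others on $q$-analogs of zonal spherical functions (see \cite{N}), and were then constructed in general by Letzter (\cite{L1}, \cite{L2}). The construction attaches to an involution $\theta$ of a complex semisimple Lie algebra $\g$ a coideal subalgebra $\B$ of $U_q(\g)$ which deforms $U(\g^\theta)$. These algebras now have canonical bases (\cite{BW}) and universal $K$-matrices (\cite{BK}), but their finite-dimensional modules have been classified only for certain families (see the introduction of \cite{KM}).

One obstacle is that $\B$ has too few group-like elements. They form a group $\T$ which accounts only for the part $\h^\theta$ of a Cartan subalgebra of $\g^\theta$. By the theory of Kostant and Sugiura (\cite{K1}, \cite{Su}), the missing part is spanned by elements $f_{-\beta}+\theta(f_{-\beta})$, where $\beta$ runs through a set of strongly orthogonal roots with $\theta(\beta)=-\beta$. In \cite{L3}, Letzter lifted these elements to commuting elements of $\B$. The purpose of this paper is to give a short proof of her theorem in its complete form.

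The classical input is a good choice of the roots $\beta$. In \cite{L3} they are listed for each Satake diagram. We obtain them from a variant of Kostant's cascade (\cite{K3}).

\begin{thmA}[Theorem \ref{thm:roots}]
For every maximally split involution $\theta$ there are roots $\beta_1,\dots,\beta_m$, admissible in the sense of Definition \ref{def:adm}, such that each $\beta_j$ is strongly orthogonal to the supports of the later ones, and such that $\h^\theta$ and the elements $f_{-\beta_j}+\theta(f_{-\beta_j})$ span a Cartan subalgebra $\mathfrak t$ of $\g^\theta$.
\end{thmA}

The main result is \cite{L3}, Theorem 7.2 and Corollary 7.3. It is stated in detail in Theorem \ref{thm:main} and Corollary \ref{cor:main} below.

\begin{thmB}[Letzter]
The algebra $\B$ contains elements $H_1,\dots,H_m$ which generate a commutative polynomial ring $\mathcal H$ over the group algebra of $\T$. This ring specializes to $U(\mathfrak t)$ and acts semisimply on finite-dimensional unitary modules. Each $H_j$ is determined up to a scalar by conditions on its weight summands.
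\end{thmB}

Here is the idea of the proof. The triangular decomposition writes $U_q(\g)$ as the direct sum of the spaces $U[\lambda]=G^-K_{-\lambda}U^+$. The projections $P_\lambda$ onto these spaces can be computed from the coproduct, so they preserve $\B$. Let $Y=\sum a_IF_I$ be a suitable lift of $f_{-\beta}$, and replace each $F_i$ by the corresponding generator $B_i$ of $\B$. Up to an additive constant, the Cartan element is
\[
\Ht=P_\beta\Big(\sum a_IB_I\Big).
\]
An element of $\B\cap U[\lambda]$ is zero as soon as it has no summand of weight in $-\lambda+Q^\theta$, where $Q^\theta$ is the fixed part of the root lattice. We apply this observation three times. Applied to skew derivatives of $\Ht$, it gives the shape of $\Ht$. Applied to commutators, it gives commutativity. Applied to a combination of $\Ht$ and its adjoint, it gives self-adjointness.

These three arguments replace the biweight estimates, the recursive lifting and the generalized normalizers of \cite{L3}, Sections 4.2, 4.3 and 6. Moreover, one definition of $Y$ serves for all five kinds of roots that are treated separately in \cite{L3}, Sections 5 and 7. Short case distinctions remain in Proposition \ref{prop:Y} and Lemma \ref{lem:sym}. No result proved in \cite{L3} is used. The facts that we quote are older foundational ones, and each is stated before it is needed.

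Several ideas come from earlier work. The plan of lifting $f_{-\beta}$ first to $U^-$ and then to $\B$ is Letzter's, as are the use of nested supports and the search for $Y$ inside $(\ad U^-)K_{-2\nu}$ by means of classical multiplicities. Lemma \ref{lem:spec} is a variant of her specialization argument. Projections like $P_\lambda$ were used to find the relations of $\B$ in \cite{L2} and in \cite{Ko}, Section 5. The closest relative of our Section \ref{sec:hom} is Theorem A of Kolb and Yakimov \cite{KY}. They deduce from the coideal property that the image of $\B$ in a Heisenberg double is graded, and use this to study a star product which models $\B$. We work inside $U_q(\g)$ and need neither construction.

For special families, Cartan subalgebras and highest weight theory have been developed further by Watanabe (\cite{Wat}), by Stroppel and Wang (\cite{SW}), and by Wang (\cite{Wan}). The last paper uses the star product and skew derivations to construct commuting elements in quasi-split type AIII, and recovers Letzter's subalgebra for one of the two subfamilies. We know of no earlier proof of Theorem B for all pairs other than the original one.

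Section \ref{sec:classical} proves Theorem A. Section \ref{sec:quantum} collects the quantum background and introduces the spaces $U[\lambda]$. The element $Y$ is constructed in Section \ref{sec:Y} and the element $\Ht$ in Section \ref{sec:H}. Theorem B is proved in Section \ref{sec:main}, and Section \ref{sec:ex} works out the smallest nontrivial example.

\section{Strongly Orthogonal Systems}\label{sec:classical}

\subsection{Notation for the Classical Case}
Let $\g=\n^-\oplus\h\oplus\n^+$ be a complex semisimple Lie algebra with root system $\Phi$, simple roots $\pi=\{\alpha_1,\dots,\alpha_n\}$, root lattice $Q$ and inner product $(\ ,\ )$. A positive root $\gamma$ has root vectors $e_\gamma,f_{-\gamma}$, coroot $h_\gamma$ and reflection $\sigma_\gamma$. The simple roots occurring in $\gamma$ form its support $\Supp(\gamma)$. Two roots are \emph{strongly orthogonal} if they are orthogonal and their sum, or equivalently their difference, is not a root. The simple roots strongly orthogonal to $\gamma$ form the set $\SO(\gamma)$. A subset $J\subseteq\pi$ generates a root system $\Phi(J)$ and a semisimple subalgebra $\g_J$. For $\mu\in Q$, we let $\hgt_J(\mu)$ be the sum of the coefficients in $\mu$ of the roots in $J$.

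Throughout, $\theta$ is a maximally split involution of $\g$ (\cite{L2}, Section 7). Thus $\theta$ preserves $\h$ and acts on $\Phi$. The simple roots fixed by $\theta$ form a set $\pi_\theta$ and are called \emph{black}. The others are \emph{white}. The map $\theta$ is the identity on $\g_{\pi_\theta}$, and there is an involution $p$ of the white roots such that
\begin{equation}\label{eq:p}
-\theta(\alpha)\in p(\alpha)+\mathbb N\pi_\theta\qquad\text{for all white }\alpha.
\end{equation}
If $\tau$ is a $p$-stable set of white roots, then $\hgt_\tau\circ\,\theta=-\hgt_\tau$, so $\hgt_\tau$ vanishes on the fixed lattice $Q^\theta$. This applies in particular to
\[
|\mu|=\hgt_{\pi\setminus\pi_\theta}(\mu).
\]
We have the Iwasawa decomposition $\g=\g^\theta\oplus\mathfrak a\oplus\n$, where $\mathfrak a$ is the $(-1)$-eigenspace of $\theta$ in $\h$ and $\n$ is spanned by the $e_\gamma$ with $|\gamma|>0$.

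A root $\beta$ is \emph{real} if $\theta(\beta)=-\beta$. Real roots are orthogonal to $Q^\theta$, and hence to the black roots. A set $J\subseteq\pi$ is \emph{$\theta$-stable} if $\theta$ preserves $\Phi(J)$.

\begin{lemma}\label{lem:real}
\textup{(a)} If a root $\delta$ is not real, then $(\delta,\theta\delta)\geq0$.

\textup{(b)} The support $S$ of a positive real root $\beta$ is $\theta$-stable. The roots in $S$ which are not orthogonal to $\beta$ form a $p$-stable set of white roots.
\end{lemma}

\begin{proof}
(a) Otherwise $\delta+\theta\delta$ is a root. It is fixed by $\theta$, so it lies in $\Phi(\pi_\theta)$ and its root space is fixed pointwise. But this space is spanned by $[x,\theta x]$, where $x$ has weight $\delta$, and $\theta$ negates this vector.

(b) By (\ref{eq:p}), the white roots $\alpha$ and $p(\alpha)$ have the same coefficient in $\beta$ and the same inner product with $\beta$. This gives the second assertion. A simple root outside $S$ which is adjacent to $S$ is not orthogonal to $\beta$, so it is white. Since supports of roots are connected, (\ref{eq:p}) shows that $\theta(\alpha)\in\Phi(S)$ for all white $\alpha\in S$.
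\end{proof}

We use two facts from the tables in \cite{Bo} and \cite{A}.
\begin{itemize}
\item[(T1)] A dominant root of an irreducible root system is orthogonal to all simple roots but one. The only exception is the highest root of A$_r$, $r\geq2$, which is orthogonal to all but the two end nodes.
\item[(T2)] Suppose that $\g$ has type A$_r$ and that the end nodes are white. Then either all roots are real (type AI), or $p(\alpha_i)=\alpha_{r+1-i}$ (type AIII/AIV). In the second case, $\theta(\alpha_i)=-\alpha_{r+1-i}$ for each white $\alpha_i$ with no black neighbor. The black roots, if there are any, are $\alpha_{a+1},\dots,\alpha_{r-a}$ for some $a\geq1$, and then $-\theta(\alpha_{r-a+1})=\alpha_a+\dots+\alpha_{r-a}$.
\end{itemize}

\subsection{Admissible Systems}

\begin{definition}\label{def:adm}
Let $\beta$ be a positive real root with support $S$, and let $\tau$ be the set of roots in $S$ not orthogonal to $\beta$. We call $\beta$ \emph{admissible} if $\tau$ is a single $p$-orbit and every connected component of $S\setminus\tau$ lies in $\pi_\theta$ or in $\SO(\beta)$.

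A sequence $\beta_1,\dots,\beta_m$ of admissible roots is \emph{nested} if $\Supp(\beta_i)\subseteq\SO(\beta_j)$ whenever $i>j$. It is an \emph{admissible system} if, in addition, no set of pairwise strongly orthogonal positive real roots has more than $m$ elements.
\end{definition}

The roots of a nested sequence are pairwise strongly orthogonal, because $\g_{\Supp(\beta_i)}$ centralizes $e_{\beta_j}$ for $i>j$. If $\beta$ is admissible and $d=\hgt_\tau(\beta)$, then
\begin{equation}\label{eq:d}
(\beta,\beta)=d\,(\beta,\alpha)\qquad\text{for }\alpha\in\tau.
\end{equation}
Hence $\beta$ is a dominant root of $\Phi(S)$. Also $2/d$ is a Cartan integer, so $d\leq2$.

\begin{theorem}\label{thm:roots}
Admissible systems exist. If $\beta_1,\dots,\beta_m$ is any admissible system, then
\[
\mathfrak t=\h^\theta\oplus\bigoplus_{j=1}^m\mathbb C\big(f_{-\beta_j}+\theta(f_{-\beta_j})\big)
\]
is a Cartan subalgebra of $\g^\theta$.
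\end{theorem}

\begin{proof}
We first show, by induction on the size of a $\theta$-stable set $J$, that $\Phi(J)$ contains a nested sequence such that no real root of $\Phi(J)$ is orthogonal to all of its terms. If $\Phi(J)$ has no real roots, take the empty sequence. Otherwise, among the longest real roots of $\Phi(J)$ choose one, $\beta$, of greatest height.

Suppose that $(\beta,\alpha)<0$ for some $\alpha\in J$. Then $\alpha$ is white, and $\alpha^*=-\theta(\alpha)$ is a positive root with $(\beta,\alpha^*)=(\beta,\alpha)$. By Lemma \ref{lem:real}(a), either $\alpha^*=\alpha$, or $(\alpha,\alpha^*)=0$, or $\alpha+\alpha^*$ is a root. Accordingly $\sigma_\alpha$, $\sigma_\alpha\sigma_{\alpha^*}$ or $\sigma_{\alpha+\alpha^*}$ adds a positive multiple of $\alpha+\alpha^*$ to $\beta$. The result is a higher real root of the same length, which is impossible. So $\beta$ is dominant for $J$. Hence $S=\Supp(\beta)$ is a connected component of $J$, and the roots of $\Phi(J)$ orthogonal to $\beta$ form $\Phi(J')$ for a $\theta$-stable set $J'\subsetneq J$.

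We claim that each connected component $D$ of $J'$ lies in $\pi_\theta$ or in $\SO(\beta)$. Suppose that $\alpha\in D$ and that $\beta+\alpha$ is a root. Let $\gamma$ be any conjugate of $\alpha$ under the Weyl group of $D$. This group fixes $\beta$, so $\delta=\beta+\gamma$ is a root, longer than both $\beta$ and $\gamma$. Therefore $\delta$ is not real, and $(\gamma,\gamma)=(\beta,\beta)$ because an irreducible root system has at most two root lengths. Lemma \ref{lem:real}(a) gives
\[
0\leq(\delta,\theta\delta)=(\gamma,\theta\gamma)-(\gamma,\gamma),
\]
so $\theta\gamma=\gamma$. These roots $\gamma$ span the same space as $D$, and the claim follows.

By the claim, (T1) and (T2), the root $\beta$ is admissible unless $S$ has type AI and rank at least two. If $\beta$ is admissible, take $\beta$ followed by the sequence for $J'$. This sequence is nested by the claim, since the support of a real root is connected and contains a white root. In the remaining case, take the first, third, fifth, \dots\ simple roots of $S$, followed by the sequence for $J\setminus S$. These simple roots are admissible, and no root of $\Phi(S)$ is orthogonal to all of them. This completes the induction.

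Now let $\Gamma$ be any set of pairwise strongly orthogonal positive real roots, and define $\mathfrak t_\Gamma$ by the formula for $\mathfrak t$. The copies of $\mathfrak{sl}_2$ attached to the roots $\beta\in\Gamma$ commute. In each of them, $f_{-\beta}+\theta(f_{-\beta})$ is conjugate to a nonzero multiple of $h_\beta$. The product of these conjugations (the Cayley transform) maps $\h_\Gamma=\h^\theta\oplus\bigoplus_{\beta}\mathbb Ch_\beta$ onto $\mathfrak t_\Gamma$, and fixes the common kernel $\mathfrak a_0$ of $\Gamma$ in $\mathfrak a$. So $\mathfrak t_\Gamma$ is a toral subalgebra of the reductive Lie algebra $\g^\theta$. It follows that
\[
\dim\h^\theta+\#\Gamma\leq\operatorname{rank}\g^\theta,
\]
with equality exactly when $\mathfrak t_\Gamma$ is a Cartan subalgebra. If $\Gamma$ is the sequence constructed above for $J=\pi$, then no root vanishes on $\h_\Gamma$. The centralizer of $\mathfrak t_\Gamma$ in $\g$ is then $\mathfrak t_\Gamma\oplus\mathfrak a_0$, so its centralizer in $\g^\theta$ is $\mathfrak t_\Gamma$, and equality holds. Both assertions follow.
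\end{proof}

\begin{remark}\label{rem:compare}
Every system satisfying the conditions of \cite{L3}, Theorem 2.7 is admissible, and the distinguished simple root $\alpha_\beta$ of that theorem lies in $\tau$. Indeed, in its cases (1), (2) and (3), the set $S\setminus\{\alpha_\beta,p(\alpha_\beta)\}$ lies in $\SO(\beta)$. In case (4), the set $S\setminus\{\alpha_\beta\}$ is black. In case (5), it consists of an isolated black root $\alpha'_\beta$ and of roots in $\SO(\beta)$.

Definition \ref{def:adm} also covers the real root $\beta=\alpha_1+2\alpha_2+3\alpha_3+2\alpha_4$ in type FII. This root is listed under case (2) in \cite{L3}, but $\beta+\alpha_3$ is a root, so it lacks the strong orthogonality required there.
\end{remark}

\section{Quantized Enveloping Algebras and Their Coideals}\label{sec:quantum}

\subsection{Notation for the Quantum Case}
Let $\Bbbk=\mathbb C(q)$, with the complex conjugation that fixes $q$, and let $A\subset\Bbbk$ be the local ring at $q=1$. If square roots are needed in (B4) below, one may take for $\Bbbk$ any larger subfield of $\mathbb C((q-1))$ stable under conjugation, with $A=\Bbbk\cap\mathbb C[[q-1]]$. The proofs are the same. We write $x\doteq x'$ if $x$ and $x'$ agree up to a nonzero scalar.

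Let $U=U_q(\g)$ have the generators $E_i,F_i,K_\mu$ $(\mu\in Q)$, the relations and the triangular decomposition $U=U^-U^0U^+$ of \cite{Ja}. Put $K_i=K_{\alpha_i}$, $q_i=q^{(\alpha_i,\alpha_i)/2}$ and $G_i=F_iK_i$. The counit is $\epsilon$, the $K_\mu$ are group-like, and
\begin{gather}
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad\Delta(G_i)=G_i\otimes1+K_i\otimes G_i,\label{eq:cop}\\
(\ad E_i)x=E_ix-K_ixK_i^{-1}E_i,\qquad(\ad F_i)x=G_iK_i^{-1}xK_i-xG_i.\label{eq:ad}
\end{gather}
Weights in $U$ refer to the adjoint action and are indicated by subscripts. The $G_i$ generate an algebra $G^-$ with $G^-_{-\mu}=U^-_{-\mu}K_\mu$, and we put $G^+_\mu=U^+_\mu K_{-\mu}$. For $J\subseteq\pi$, let $U_J=U_q(\g_J)$ and $U_J^\pm=U_J\cap U^\pm$. An element commutes with $U_J$ if and only if $\ad U_J$ acts trivially on it. A word $I=(i_1,\dots,i_t)$ has weight $\alpha_{i_1}+\dots+\alpha_{i_t}$. We write $F_I=F_{i_1}\cdots F_{i_t}$, and similarly for other indexed families.

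We need three standard facts.

\smallskip
\noindent(U1) \emph{Skew derivations} (\cite{Lu}, 1.2.13, 1.2.15, 3.1.6; \cite{Ja}, Chapter 6). There are linear operators $\partial_i$ on $U^-$ given by
\[
\partial_i(F_{j_1}\cdots F_{j_t})=\sum_{a:\,j_a=i}q^{(\alpha_i,\,\alpha_{j_1}+\dots+\alpha_{j_{a-1}})}F_{j_1}\cdots F_{j_{a-1}}F_{j_{a+1}}\cdots F_{j_t},
\]
and operators $\partial'_i$ given by the same formula with $\alpha_{j_{a+1}}+\dots+\alpha_{j_t}$ in the exponent. Each $\partial_i$ commutes with each $\partial'_j$, and $\partial'_i$ commutes with $\partial'_j$ if $(\alpha_i,\alpha_j)=0$. For $Z\in U^-_{-\mu}$ we have
\begin{equation}\label{eq:EZ}
(q_i-q_i^{-1})[E_i,Z]=K_i\,\partial_i(Z)-\partial'_i(Z)K_i^{-1},
\end{equation}
and the part of $\Delta(Z)$ with right factor of weight $-\alpha_i$ is $\partial_i(Z)\otimes F_iK_{\alpha_i-\mu}$. If $Z\neq0$, then $\partial_I(Z)\neq0$ for some word $I$ of weight $\mu$, and the same is true for $\partial'$.

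\smallskip
\noindent(U2) \emph{Simple modules} (\cite{Ja}, Chapter 5; \cite{JL}; \cite{Jo}, Section 7.1). Finite-dimensional $U$-modules are semisimple. For a dominant integral weight $\nu$, the simple module $L(\nu)$ with highest weight vector $v_\nu$ has the classical character. After adjoining $K_{\pm2\nu}$ to $U$, the rule $uv_\nu\mapsto(\ad u)K_{-2\nu}$, $u\in U^-$, defines a bijection from $L(\nu)$ onto $(\ad U^-)K_{-2\nu}$.

\smallskip
\noindent(U3) \emph{Specialization} (\cite{HK}, Sections 3.3 and 3.4). Let $\hat U$ be the $A$-algebra generated by the $E_i$, $F_i$, $K_\mu$ and $(K_\mu-1)/(q-1)$. It has a triangular decomposition over $A$, and $\hat U/(q-1)\hat U=U(\g)$ compatibly with triangular decompositions. The element $(K_\mu-1)/(q-1)$ specializes to the element of $\h$ dual to $\mu$. The specialization of a subspace $N\subseteq U$ is the image of $N\cap\hat U$. A subspace of $G^-_{-\mu}$ specializes to a subspace of $U(\n^-)_{-\mu}$ of the same dimension.

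\subsection{Symmetric Pair Coideals}
Let $\M=U_{\pi_\theta}$, $\M^+=\M\cap U^+$ and $\T=\{K_\zeta\mid\zeta\in Q^\theta\}$. Let $\theta_q$ be the algebra automorphism of $U$ described in \cite{Ko}, Definition 4.3 and Theorem 4.4. It is the identity on $\M$, it sends $K_\mu$ to $K_{\theta\mu}$, and
\[
\theta_q(G_i)\in(\ad\M^+)E_{p(i)}\subseteq U^+\qquad\text{for white }\alpha_i.
\]
By its construction, $\theta_q(U_J)=U_J$ for every $\theta$-stable $J$. Put $B_i=F_i$ for black $\alpha_i$, and
\[
B_i=F_i+c_i\theta_q(G_i)K_i^{-1}+s_iK_i^{-1}\qquad\text{for white }\alpha_i.
\]
The algebra $\B$ is generated by $\M$, $\T$ and the $B_i$.

The parameters $c_i\neq0$ and $s_i$ are taken as in \cite{L3}, Section 4.1. We use the following properties. The last two are standing assumptions of that paper, and are needed to state the theorem.
\begin{itemize}
\item[(B1)] $\Delta(\B)\subseteq\B\otimes U$ (\cite{Ko}, Proposition 5.2).
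\item[(B2)] If the $F_I$, $I\in\mathcal I$, form a basis of $U^-$, then $\B=\bigoplus_{I\in\mathcal I}B_I\M^+\T$ (\cite{L2}, (7.17); \cite{Ko}, Proposition 6.2).
\item[(B3)] $\B$ specializes to $U(\g^\theta)$ (\cite{L2}, Section 7; \cite{Ko}, Section 10).
\item[(B4)] Let $\kappa$ be the conjugate linear antiautomorphism of $U$ which fixes each $K_\mu$ and interchanges $E_i$ and $G_i$. For a suitable automorphism $\psi$ rescaling the $E_i$ and $F_i$, the map $\kappa_\theta=\psi\kappa\psi^{-1}$ preserves $\B$ (\cite{L2}, Section 7).
\end{itemize}
The map $\kappa_\theta$ is an involution which negates weights, and (\ref{eq:ad}) gives
\begin{equation}\label{eq:kappa}
\kappa_\theta\circ\ad E_i\doteq\ad F_i\circ\kappa_\theta,\qquad\kappa_\theta\circ\ad F_i\doteq\ad E_i\circ\kappa_\theta.
\end{equation}

Finally, $s_i$ may be nonzero only if $\alpha_i$ is real and $2(\alpha_i,\alpha_j)/(\alpha_j,\alpha_j)$ is even for every real simple root $\alpha_j$ (\cite{L2}, Section 7, Variation 2). In the diagrams of \cite{A}, such a root can only be the middle node in type AIII (including A$_1$), $\alpha_1$ in types BI and DI, $\alpha_n$ in types CI and DIII, or $\alpha_7$ in type EVII. Hence:
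\begin{itemize}
\item[(B5)] If $s_i\neq0$, then $p(\alpha_i)=\alpha_i$ and $\alpha_i$ has coefficient at most $1$ in every root.
\end{itemize}

\subsection{Homogeneous Components}\label{sec:hom}
For $\lambda\in Q$ put
\[
U[\lambda]=G^-K_{-\lambda}U^+=\bigoplus_\mu U^-_{-\mu}K_{\mu-\lambda}U^+.
\]
Then $U=\bigoplus_\lambda U[\lambda]$. The projection $P_\lambda$ onto $U[\lambda]$ commutes with $\kappa_\theta$ and preserves each space $U^-_{-\mu}U^0U^+_\eta$. In particular it preserves weights. Extend $\partial_i$ to $U$ by
\[
\partial_i(ZK_\xi u)=\partial_i(Z)K_\xi u\qquad(Z\in U^-,\ u\in U^+).
\]
This operator raises weights by $\alpha_i$ and maps $U[\lambda]$ into $U[\lambda-\alpha_i]$.

\begin{lemma}\label{lem:stable}
The operators $P_\lambda$ and $\partial_i$ preserve $\B$.
\end{lemma}

\begin{proof}
By (B1), it suffices to show that each of these operators $T$ equals $(\mathrm{id}\otimes\epsilon T)\Delta$. By (\ref{eq:cop}) we have $\Delta(G^-)\subseteq U\otimes G^-$ and $\Delta(U^+)\subseteq U\otimes U^+$. Hence $\Delta(U[\xi])\subseteq U\otimes U[\xi]$ for all $\xi$, which proves the formula for $P_\lambda$. For $\partial_i$, write
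\[
\Delta(ZK_\xi u)=\sum Z_{(1)}K_\xi u_{(1)}\otimes Z_{(2)}K_\xi u_{(2)}.
\]
Since $Z_{(2)}\in U^-U^0$ and $u_{(2)}\in U^+$, the functional $\epsilon\partial_i$ takes the value $\epsilon\partial_i(Z_{(2)})\,\epsilon(u_{(2)})$ on the right factor. By (U1), the resulting sum is $\partial_i(Z)K_\xi u$.
\end{proof}

We grade $U$ by giving a vector of weight $\mu$ the \emph{degree} $|\mu|$.

\begin{lemma}\label{lem:lead}
Every nonzero $b\in\B$ has a nonzero weight summand in $U^-\M^+\T$. If $b\in U[\lambda]$, then the weight of this summand lies in $-\lambda+Q^\theta$.
\end{lemma}

\begin{proof}
Write $b=\sum_{I\in\mathcal I}B_Im_I$ as in (B2). Each $m_I$ has degree zero, and $B_I$ equals $F_I$ plus terms of higher degree. So the part of $b$ of lowest degree is a sum of some of the nonzero terms $F_Im_I$. These cannot cancel, by the triangular decomposition. This proves the first assertion. For the second, note that $U^-\M^+\T$ is the direct sum of the spaces $U^-_{-\mu}K_\zeta\M^+_\eta$ with $\zeta,\eta\in Q^\theta$. Such a space lies in $U[\mu-\zeta]$ and has weight $\eta-\mu$.
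\end{proof}

\section{Lifting Root Vectors}\label{sec:Y}

In this section and the next, $\beta$ is an admissible root, with $S$, $\tau$ and $d$ as in Section \ref{sec:classical}, and $\pi'=\SO(\beta)$. Choose $\alpha_k\in\tau$. Let $\nu$ be its fundamental weight, and let $l\leq2$ be its coefficient in $\beta$. Write $S\setminus\tau=S_1\sqcup S_2$, where $S_1$ is the union of the connected components contained in $\pi_\theta$. Then $S_2$ lies in $\pi'$ and is orthogonal to $S_1$. It is also $\theta$-stable, because $\theta$ preserves $\Phi(S\setminus\tau)$ and fixes $S_1$.

\subsection{A Module over a Levi Subalgebra}
Put $J=S\setminus\{\alpha_k\}$, $\mathfrak l=\g_J+\h$ and $\mathcal L=U_JU^0$. For $a\geq1$, let $\uu_a$ be spanned by the $f_{-\gamma}$ such that $\gamma\in\Phi(S)$ and $\alpha_k$ has coefficient $a$ in $\gamma$. Each nonzero $\uu_a$ is a simple $\mathfrak l$-module, and $\uu_1$ generates the nilradical $\uu=\bigoplus_a\uu_a$ (see \cite{K2}). We lift $f_{-\beta}$ by lifting the whole module $\uu_l$ which contains it.

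Set
\[
V=\big[(\ad U_S^-)K_{-2\nu}\big]K_{2\nu}\subseteq G^-.
\]
The algebra $U_J$ acts trivially on $v_\nu$ and commutes with $K_{\pm2\nu}$. So (U2) identifies $V$, as a module over $U_J$, with the simple $U_S$-module $U_S^-v_\nu$. Here $V_{-\mu}$ corresponds to the weight space of weight $\nu-\mu$.

\begin{lemma}\label{lem:M}
Exactly one $(\ad\mathcal L)$-submodule $M$ of $U$ is contained in $G^-$ and has the same character as $\uu_l$. It lies in $V$ and specializes to $\uu_l$.
\end{lemma}

\begin{proof}
Let $\bar v$ be a highest weight vector of the classical counterpart of $U_S^-v_\nu$. The map $x\mapsto x\bar v$ on $\uu_l$ is $\g_J$-linear, and it is injective because $(\nu,\beta)>0$. Comparing characters, we find a simple submodule $M\subseteq V$ with the character of $\uu_l$.

Let $M'$ be any module as in the statement, and let $\bar N$ be the specialization of $M+M'$. This is an $(\ad\mathfrak l)$-submodule of $U(\g)$, it is a sum of copies of $\uu_l$, and it lies in $U(\n_S^-)$, where $\n_S^-=\n^-\cap\g_S$. It is stable under the inner automorphisms of $\g$ coming from $\g_J$. Let $w$ be one of these which represents the longest element of the Weyl group of $J$. By the Poincar\'e--Birkhoff--Witt theorem,
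\[
\bar N\subseteq U(\n_S^-)\cap U(w\n_S^-)=U(\uu).
\]
Considering weights, we see that $\bar N$ lies in the image of $\uu_1^{\otimes l}$ under multiplication, and so does $\uu_l$. Now $\uu_1$ is simple with one-dimensional weight spaces and $l\leq2$, so $\uu_1^{\otimes l}$ is multiplicity free. Hence $\bar N=\uu_l$. Comparing dimensions gives $M'=M$.
\end{proof}

Let $y\in M_{-\beta}$ specialize to a nonzero multiple of $f_{-\beta}$, and put $Y=yK_{-\beta}\in U^-_{-\beta}$.

\begin{proposition}\label{prop:Y}
The elements $Z\in U^-_{-\beta}$ with the following three properties are exactly the scalar multiples of $Y$.
\begin{itemize}
\item[(a)] $ZK_\beta\in V$.
\item[(b)] $Z$ commutes with $U_{\pi'}$.
\item[(c)] If $l=2$ and $\alpha_i\in S$ is orthogonal but not strongly orthogonal to $\beta$, then $ZK_\beta\in(\ad F_i)V$.
\end{itemize}
\end{proposition}

\begin{proof}
Clearly $Y$ satisfies (a). If $\alpha_i\in\pi'\cap S$, then $-\beta\pm\alpha_i$ are not weights of $M$, so $\ad E_i$ and $\ad F_i$ kill $y$. A root in $\pi'\setminus S$ is orthogonal to all of $S$. Since $K_\beta$ commutes with $U_{\pi'}$, this proves (b). In (c), $-\beta+\alpha_i$ is a weight of $M$ which pairs positively with $\alpha_i$. So $\ad F_i$ maps its weight space onto $M_{-\beta}$.

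Conversely, let $Z\neq0$ have the three properties. If $l=1$, then $V_{-\beta}$ lies in $(\ad U_J^-)G_k$. This is a finite-dimensional highest weight module over $\mathcal L$, so it is simple and equals $M$. Thus $V_{-\beta}=\Bbbk y$.

If $l=2$ and $J\subseteq\pi'$, then $\uu_2=\mathbb Cf_{-\beta}$. By (b), Lemma \ref{lem:M} applies to $\Bbbk ZK_\beta$, so this line is $M$.

In the remaining case, (c) applies to some $\alpha_i$. Then $\beta$ is short, and $\gamma=\beta-\alpha_i$ is a root with $(\gamma,\gamma)=2(\beta,\beta)$. The root $\alpha_k$ is also short, since $2(\alpha_k,\beta)=(\beta,\beta)$ by (\ref{eq:d}). Hence $2(\nu,\gamma)=2(\alpha_k,\alpha_k)=(\gamma,\gamma)$, which means that $\nu-\gamma=\sigma_\gamma\nu$. So $\dim V_{-\gamma}=1$, and (c) determines $Z$ up to a scalar.
\end{proof}

\subsection{A Symmetry of the Lift}
The map $\phi=\kappa_\theta\theta_q$ is a conjugate linear antiautomorphism of $U$. It takes vectors of weight $\mu$ to vectors of weight $-\theta\mu$.

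\begin{lemma}\label{lem:sym}
We have $\phi(y)\doteq y$.
\end{lemma}

\begin{proof}
Since $\theta_q$ is the identity on $\M$, the relations (\ref{eq:kappa}) hold for $\phi$ when $\alpha_i$ is black. For white $\alpha_i$, put $N_i=(\ad\M)G_i$. Then $\phi(N_i)\subseteq N_{p(i)}$. Also $N_i\subseteq G^-$, because $G_i$ is a highest weight vector for $\M$. So the algebra $R$ generated by the $N_i$ lies in $G^-$ and is stable under $\phi$ and $\ad\M$. By (\ref{eq:ad}), $RK_{-2\nu}$ is stable under $\ad F_i$ for white $\alpha_i$. The same holds for black $\alpha_i$, since $K_{-2\nu}$ commutes with $\M$. Hence $V\subseteq R$, and so $\phi(M)\subseteq G^-$.

Suppose that $\tau=\{\alpha_k\}$, so that $J=S_1\sqcup S_2$. Then $M=(\ad U_{S_1})y$ commutes with $U_{S_2}$. Therefore $\phi(M)$ is stable under $\ad U_{S_1}$ and commutes with $\phi(U_{S_2})=U_{S_2}$. Thus $\phi(M)$ is an $(\ad\mathcal L)$-module. It has the same character as $M$, because $-\theta$ preserves $\Phi(S)$ and $\hgt_\tau$. By Lemma \ref{lem:M}, $\phi(M)=M$, and so $\phi$ preserves the line $M_{-\beta}$.

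Now suppose that $\tau$ has two elements. By (T1) and (T2), $S=\{\alpha_1,\dots,\alpha_r\}$ has type AIII/AIV, and we may take $k=1$. Put $t=q^{-(\alpha_1,\alpha_2)}$ and $[x,x']_t=xx'-tx'x$. Since $V_{-\beta}=\Bbbk y$, formula (\ref{eq:ad}) gives
\[
y\doteq(\ad F_r\cdots F_2)G_1\doteq[G_r,\dots,G_1]_t,
\]
an iterated $t$-commutator. The position of its brackets is immaterial, because $[x,[x',x'']_t]_t=[[x,x']_t,x'']_t$ whenever $x$ and $x''$ commute. We have $\phi([x,x']_t)=[\phi(x'),\phi(x)]_t$. So it is enough to write $y$ as the iterated $t$-commutator of a list which $\phi$ reverses up to scalars.

If $S$ has no black roots, the list $G_r,\dots,G_1$ will do. Otherwise, with $a$ as in (T2), use
\[
G_r,\ \dots,\ G_{r-a+1},\ g,\ G_{a-1},\ \dots,\ G_1,\qquad\text{where }g=[G_{r-a},\dots,G_a]_t.
\]
The element $g$ spans the weight space of $N_a$ of weight $\theta(\alpha_{r-a+1})$. Hence, up to scalars, $\phi$ interchanges $g$ with $G_{r-a+1}$, and $G_i$ with $G_{r+1-i}$ for $i<a$.
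\end{proof}

\section{Lifting to the Coideal}\label{sec:H}

\subsection{The Lift and Its Shape}
Write $Y=\sum a_IF_I$, a sum over words of weight $\beta$, and put
\[
Y(B)=\sum a_IB_I,\qquad\Ht=P_\beta\big(Y(B)\big).
\]
Then $\Ht\in\B$ by Lemma \ref{lem:stable}, and $\Ht\in U_S$ because $S$ is $\theta$-stable. Let $U^{a,b}_\tau$ be the sum of the spaces $U^-_{-\mu}U^0U^+_\eta$ with $\hgt_\tau(\mu)=a$ and $\hgt_\tau(\eta)=b$.

Expand $B_I$ by choosing one summand from each factor, and bring each product into triangular order. Reordering creates no new letters $E_i$ or $F_i$, and it deletes them only in pairs $E_i,F_i$. Every product other than $F_I$ has fewer than $|\beta|$ white letters $F_i$. Since $P_\beta(Y)=Y$, we obtain
\begin{equation}\label{eq:low}
\Ht-Y\in\sum_{\mu\leq\beta,\ |\mu|<|\beta|}U^-_{-\mu}U^0U^+.
\end{equation}
In particular, $Y$ is the only summand of $\Ht$ with weight in $-\beta+Q^\theta$.

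Exactly $d$ factors of $B_I$ are indexed by $\tau$. Each of them contributes one letter $F_i$ or $E_i$ with $\alpha_i\in\tau$, unless its summand $s_iK_i^{-1}$ is chosen. By (B5), this summand is absent when $d=2$. The other factors contribute no such letters. Hence
\begin{equation}\label{eq:four}
\Ht\in U_\tau^{d,0}\oplus U_\tau^{1,1}\oplus U_\tau^{0,0}\oplus U_\tau^{0,d}.
\end{equation}

\begin{lemma}\label{lem:shape}
The component of $\Ht$ in $U_\tau^{d,0}$ is $Y$, and its component in $U_\tau^{0,0}$ lies in $U^0U^+$.
\end{lemma}

\begin{proof}
Suppose that $\Ht$ has a nonzero component in $U^-_{-\mu}U^0U^+$. By (U1), there is a word $I$ of weight $\mu$ with $\partial_I(\Ht)\neq0$. This element lies in $\B\cap U[\beta-\mu]$ by Lemma \ref{lem:stable}. Its only possible summand with weight in $\mu-\beta+Q^\theta$ is $\partial_I(Y)$. So Lemma \ref{lem:lead} gives $\partial_I(Y)\neq0$. By (U1) again, $\partial'_{I'}\partial_I(Y)\neq0$ for some word $I'$ of weight $\beta-\mu$. The two operators commute, so also $\partial'_{I'}(Y)\neq0$.

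For $\alpha_i\in S\setminus\tau$, the element $[E_i,Y]K_\beta=(\ad E_i)y$ lies in $M\subseteq G^-$. By (\ref{eq:EZ}), this forces $\partial_i(Y)=0$. Thus, if $\hgt_\tau(\mu)=0$, the word $I$ is empty and $\mu=0$. This proves the second assertion.

For $\alpha_i\in S_2$ we have $[E_i,Y]=0$, and so $\partial'_i(Y)=0$. If $\hgt_\tau(\mu)=d$, then $I'$ is a word in $S_1\cup S_2$. Since $S_1$ and $S_2$ are orthogonal, it can have no letter from $S_2$. Therefore $|\mu|=|\beta|$, and (\ref{eq:low}) gives the first assertion.
\end{proof}

\subsection{Commutativity}

\begin{proposition}\label{prop:comm}
The element $\Ht$ commutes with $\B\cap U_{\pi'}$ and with $\T$.
\end{proposition}

\begin{proof}
Let $W$ be the sum of the $U[\lambda]$ with $\hgt_\tau(\lambda)=d$. Moving $E_i$ past $G_i$ produces only the extra terms $1$ and $K_i^2$, and $\hgt_\tau$ vanishes on $\pi'$ and on $Q^\theta$. So $W$ is stable under left and right multiplication by $U_{\pi'}$ and $\T$.

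Let $b$ lie in $\B\cap U_{\pi'}$ or in $\T$, and put $x=[b,\Ht]\in\B\cap W$. By (\ref{eq:four}) and Lemma \ref{lem:shape}, the weight summands of $x$ with $\hgt_\tau=-d$ add up to $[b,Y]$. This is zero, by Proposition \ref{prop:Y}(b) and because $\beta$ is orthogonal to $Q^\theta$. So if $\hgt_\tau(\lambda)=d$, the element $P_\lambda(x)$ of $\B\cap U[\lambda]$ has no summand with weight in $-\lambda+Q^\theta$. It vanishes by Lemma \ref{lem:lead}. Hence $x=0$.
\end{proof}

\subsection{Self-Adjointness}

\begin{proposition}\label{prop:adj}
After multiplying $Y$ by a unit of $A$, we have $\kappa_\theta(\Ht)=\Ht$ and
\[
\Ht=X+C+zK_{-\beta}+Y,\qquad\text{where }X=\kappa_\theta(Y),\quad C\in U_\tau^{1,1},\quad z=\bar z\in\Bbbk.
\]
\end{proposition}

\begin{proof}
The part of $B_i$ of highest degree is $c_i\theta_q(F_i)K_{\theta\alpha_i-\alpha_i}$, where we put $c_i=1$ for black $\alpha_i$. Moving $K_{\theta\alpha_i-\alpha_i}$ to the right of $\theta_q(F_j)$ produces the factor $q^{(\alpha_i,\theta\alpha_j)-(\alpha_i,\alpha_j)}$, which is symmetric in $i$ and $j$. So the part of $B_I$ of degree $|\beta|$ is $c\,\theta_q(F_I)K_{-2\beta}$, with the same scalar $c\neq0$ for all words $I$ of weight $\beta$. The corresponding part of $Y(B)$ is therefore $c\,\theta_q(y)K_{-\beta}$. By Lemma \ref{lem:sym}, $\kappa_\theta$ maps it to $aY$ for some scalar $a\neq0$.

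Applying $P_\beta$, we see that $aY$ is the part of $\kappa_\theta(\Ht)$ of degree $-|\beta|$. Thus the element $\kappa_\theta(\Ht)-a\Ht$ of $\B\cap U[\beta]$ has no summand with weight in $-\beta+Q^\theta$. It vanishes by Lemma \ref{lem:lead}. Since $\kappa_\theta$ is an involution, $a\bar a=1$, and so $a$ is a unit of $A$. One of $1+a$ and $\sqrt{-1}\,(1-a)$ is then a unit $u$, and it satisfies $\bar ua=u$. Replacing $Y$ by $uY$ gives $\kappa_\theta(\Ht)=\Ht$.

The map $\kappa_\theta$ interchanges $U_\tau^{d,0}$ with $U_\tau^{0,d}$ and preserves the other two summands in (\ref{eq:four}). By Lemma \ref{lem:shape}, the component of $\Ht$ in $U_\tau^{0,d}$ is $\kappa_\theta(Y)$. Its component in $U_\tau^{0,0}$ is fixed by $\kappa_\theta$, and so it lies in $U^0U^+\cap U^-U^0\cap U[\beta]=\Bbbk K_{-\beta}$.
\end{proof}

\section{The Quantum Cartan Subalgebra}\label{sec:main}

\subsection{The Classical Limit}
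With the normalization of Proposition \ref{prop:adj}, put
\[
H=\Ht-z=X+C+z(K_{-\beta}-1)+Y\in\B.
\]

\begin{lemma}\label{lem:spec}
The element $H$ lies in $\hat U$ and specializes to a nonzero multiple of $f_{-\beta}+\theta(f_{-\beta})$.
\end{lemma}

\begin{proof}
Choose the least $e\geq0$ with $(q-1)^eH\in\hat U$, and let $x$ be the specialization of this element. Then $x\in U(\g^\theta)$ by (B3). By (U3), each of the four summands of $(q-1)^eH$ lies in $\hat U$. The first two specialize into $U(\g)\n$, the third into $\mathbb Ch_\beta\subseteq\mathfrak a$, and the last to some $f\in\mathbb Cf_{-\beta}$. Since $\theta(f)\in\n$, we get
\[
x-f-\theta(f)\in U(\g^\theta)\cap U(\g)(\mathfrak a+\n).
\]
This intersection is zero, by the Iwasawa decomposition and the Poincar\'e--Birkhoff--Witt theorem. If $e>0$, then $f=0$ and so $x=0$, contrary to the choice of $e$. Hence $e=0$ and $f\neq0$.
\end{proof}

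\subsection{The Main Theorem}

\begin{theorem}\label{thm:main}
Let $\beta_1,\dots,\beta_m$ be an admissible system. For each $j$, choose $\alpha_{\beta_j}\in\Supp(\beta_j)$ not orthogonal to $\beta_j$. Let $\nu_j$ be its fundamental weight, and put $\tau_j=\{\alpha_{\beta_j},p(\alpha_{\beta_j})\}$ and $\pi_j=\SO(\beta_j)$. Then $\B$ contains a nonzero element
\[
H_j=X_j+C_j+z_j(K_{-\beta_j}-1)+Y_j\qquad(z_j\in\Bbbk),
\]
unique up to a scalar, with the following properties.
\begin{itemize}
\item[(i)] $X_j\in G^+_{\beta_j}$, $Y_j\in U^-_{-\beta_j}$ and $C_j\in U_{\Supp(\beta_j)}\cap U^{1,1}_{\tau_j}$.
\item[(ii)] $X_j\in[(\ad U^+)K_{-2\nu_j}]K_{2\nu_j-\beta_j}$ and $Y_j\in[(\ad U^-)K_{-2\nu_j}]K_{2\nu_j-\beta_j}$.
\item[(iii)] $X_j$ and $Y_j$ commute with $U_{\pi_j}\T$, and $C_j$ commutes with $(\B\cap U_{\pi_j})\T$.
\item[(iv)] If $\alpha_{\beta_j}$ has coefficient $2$ in $\beta_j$, and $\alpha_i\in\Supp(\beta_j)$ is orthogonal but not strongly orthogonal to $\beta_j$, then $Y_j\in[(\ad F_i)(\ad U^-)K_{-2\nu_j}]K_{2\nu_j-\beta_j}$.
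\item[(v)] $\kappa_\theta(H_j)=H_j$.
\end{itemize}
The algebra $\mathcal H=\Bbbk[\T][H_1,\dots,H_m]$ is a commutative polynomial ring in $m$ variables over $\Bbbk[\T]$. It specializes to $U(\mathfrak t)$, where $\mathfrak t$ is the Cartan subalgebra of $\g^\theta$ in Theorem \ref{thm:roots}.
\end{theorem}

By Remark \ref{rem:compare}, this contains \cite{L3}, Theorem 7.2. For the systems used there, the hypothesis of (iv) holds exactly in case (5), with $\alpha_i=\alpha'_{\beta_j}$.

\begin{proof}
Let $H_j$ be the element $H$ constructed from $\beta=\beta_j$ and $\alpha_k=\alpha_{\beta_j}$. Properties (i) and (v) follow from Proposition \ref{prop:adj} and the inclusion $\Ht\in U_S$. The assertions about $Y_j$ in (ii), (iii) and (iv) follow from Proposition \ref{prop:Y}, since $\T$ commutes with all vectors of weight $-\beta$. Applying $\kappa_\theta$ and (\ref{eq:kappa}) gives those about $X_j$. The assertion about $C_j$ in (iii) then follows from Proposition \ref{prop:comm}.

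Suppose that $H'\in\B$ has the same form and satisfies (i)--(iv). By Proposition \ref{prop:Y}, there is a scalar $a$ such that
\[
H'-aH_j\in U_\tau^{0,d}+U_\tau^{1,1}+\Bbbk(K_{-\beta}-1).
\]
This space is spanned by weight vectors. It meets $U^-\M^+\T$ in zero, because $\tau$ is white and $K_{-\beta}\notin\T$. So $H'=aH_j$ by Lemma \ref{lem:lead}.

If $i>j$, then $H_i\in\B\cap U_{\Supp(\beta_i)}\subseteq\B\cap U_{\pi_j}$. Hence $\mathcal H$ is commutative by Proposition \ref{prop:comm}.

Finally, let $\zeta$ run through a basis of $Q^\theta$, and put $T_\zeta=(K_\zeta-1)/(q-1)$. By Lemma \ref{lem:spec}, the $T_\zeta$ and $H_j$ specialize to a basis of $\mathfrak t$. So a polynomial in them with coefficients in $A$, not all divisible by $q-1$, has nonzero specialization. Every nonzero polynomial over $\Bbbk$ is of this kind after multiplication by a power of $q-1$. It follows that the $T_\zeta$ and $H_j$ are algebraically independent, and that a polynomial in them lies in $\hat U$ only if its coefficients lie in $A$. Every element of $\mathcal H$ becomes a polynomial in them after multiplication by an element of $\T$, which is a unit of $\hat U$ specializing to $1$. This proves the last two assertions.
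\end{proof}

Call a $\B$-module \emph{unitary} if it has a Hermitian form such that $\langle bv,v'\rangle=\langle v,\kappa_\theta(b)v'\rangle$ for $b\in\B$, and $\langle v,v\rangle\neq0$ for $v\neq0$. This includes the unitary modules of \cite{L3}, where the form is positive definite. Every finite-dimensional $U$-module has such a form for $\kappa$ (\cite{L2}, Section 2). Twisting by $\psi$ shows that it has one for $\kappa_\theta$.

\begin{corollary}\label{cor:main}
The algebra $\mathcal H$ acts semisimply on every finite-dimensional unitary $\B$-module, and in particular on every finite-dimensional $U$-module. Over the algebraic closure of $\Bbbk$, such a module is a direct sum of simultaneous eigenspaces of $\mathcal H$.
\end{corollary}

\begin{proof}
By (v), $\kappa_\theta(\mathcal H)=\mathcal H$. So the orthogonal complement of an $\mathcal H$-submodule is a complementary submodule. The image of $\mathcal H$ in the endomorphism ring is therefore a product of finite field extensions of $\Bbbk$. These are separable, so the image is diagonalizable over the algebraic closure.
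\end{proof}

\begin{remark}
The eigenspace decomposition of \cite{L3}, Corollary 7.3 has to be read in this sense. Already for $\mathfrak{sl}_2$, the generator $F+EK^{-1}$ has eigenvalues $\pm q^{1/2}$ on the two-dimensional module.
\end{remark}

\section{An Example: Type AIII/AIV}\label{sec:ex}

Let $\g=\mathfrak{sl}_3$, with $B_1=F_1+E_2K_1^{-1}$ and $B_2=F_2+E_1K_2^{-1}$. The only positive real root is $\beta=\alpha_1+\alpha_2$. For $k=1$ we may take $Y=F_2F_1-qF_1F_2$, and then
\begin{align*}
Y(B)=B_2B_1-qB_1B_2={}&q^{-2}(E_1E_2-qE_2E_1)K_{-\beta}-(q-q^{-1})F_1E_1K_2^{-1}\\
&+\frac{1}{1+q}K_{-\beta}+Y+\frac{q^{-1}K_1K_2^{-1}-K_1^{-1}K_2}{q-q^{-1}}.
\end{align*}
The first four terms lie in $U[\beta]$. Up to the normalizing unit, they are $X$, $C$, $zK_{-\beta}$ and $Y$. The last term lies in $U[\alpha_2-\alpha_1]+U[\alpha_1-\alpha_2]$, and $P_\beta$ removes it. As Lemma \ref{lem:stable} predicts, this term belongs to $\B$ by itself.

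\begin{thebibliography}{Wan}

\bibitem[A]{A} S. Araki, \emph{On root systems and an infinitesimal classification of irreducible symmetric spaces}, J. Math. Osaka City Univ. 13 (1962), 1--34.

\bibitem[BK]{BK} M. Balagovi\'c and S. Kolb, \emph{Universal K-matrix for quantum symmetric pairs}, J. Reine Angew. Math. 747 (2019), 299--353.

\bibitem[BW]{BW} H. Bao and W. Wang, \emph{Canonical bases arising from quantum symmetric pairs}, Invent. Math. 213 (2018), 1099--1177.

\bibitem[Bo]{Bo} N. Bourbaki, \emph{Lie Groups and Lie Algebras, Chapters 4--6}, Springer, 2002.

\bibitem[HK]{HK} J. Hong and S.-J. Kang, \emph{Introduction to Quantum Groups and Crystal Bases}, Grad. Stud. Math. 42, Amer. Math. Soc., 2002.

\bibitem[Ja]{Ja} J. C. Jantzen, \emph{Lectures on Quantum Groups}, Grad. Stud. Math. 6, Amer. Math. Soc., 1996.

\bibitem[Jo]{Jo} A. Joseph, \emph{Quantum Groups and Their Primitive Ideals}, Springer, 1995.

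\bibitem[JL]{JL} A. Joseph and G. Letzter, \emph{Separation of variables for quantized enveloping algebras}, Amer. J. Math. 116 (1994), 127--177.

\bibitem[Ko]{Ko} S. Kolb, \emph{Quantum symmetric Kac--Moody pairs}, Adv. Math. 267 (2014), 395--469.

\bibitem[KM]{KM} S. Kolb and S. Meereboer, \emph{Integrability, branching and specialization for quantum symmetric pairs}, arXiv:2612.50754.

\bibitem[KY]{KY} S. Kolb and M. Yakimov, \emph{Short star products for quantum symmetric pairs and applications}, arXiv:2603.06132.

\bibitem[K1]{K1} B. Kostant, \emph{On the conjugacy of real Cartan subalgebras. I}, Proc. Nat. Acad. Sci. U.S.A. 41 (1955), 967--970.

\bibitem[K2]{K2} B. Kostant, \emph{Root systems for Levi factors and Borel--de Siebenthal theory}, in: Symmetry and Spaces, Progr. Math. 278, Birkh\"auser, 2010, 129--152.

\bibitem[K3]{K3} B. Kostant, \emph{The cascade of orthogonal roots and the coadjoint structure of the nilradical of a Borel subgroup of a semisimple Lie group}, Mosc. Math. J. 12 (2012), 605--620.

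\bibitem[L1]{L1} G. Letzter, \emph{Symmetric pairs for quantized enveloping algebras}, J. Algebra 220 (1999), 729--767.

\bibitem[L2]{L2} G. Letzter, \emph{Coideal subalgebras and quantum symmetric pairs}, in: New Directions in Hopf Algebras, MSRI Publ. 43, Cambridge Univ. Press, 2002, 117--165.

\bibitem[L3]{L3} G. Letzter, \emph{Cartan subalgebras for quantum symmetric pair coideals}, Represent. Theory 23 (2019), 88--153. References are to arXiv:1705.05958.

\bibitem[Lu]{Lu} G. Lusztig, \emph{Introduction to Quantum Groups}, Progr. Math. 110, Birkh\"auser, 1993.

\bibitem[N]{N} M. Noumi, \emph{Macdonald's symmetric polynomials as zonal spherical functions on some quantum homogeneous spaces}, Adv. Math. 123 (1996), 16--77.

\bibitem[SW]{SW} C. Stroppel and L. Wang, \emph{Weight modules for quantum symmetric pair subalgebras}, arXiv:2601.18709.

\bibitem[Su]{Su} M. Sugiura, \emph{Conjugate classes of Cartan subalgebras in real semisimple Lie algebras}, J. Math. Soc. Japan 11 (1959), 374--434.

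\bibitem[Wan]{Wan} L. Wang, \emph{Webs and finite dimensional representation theory for quantum symmetric pairs}, arXiv:2610.08057.

\bibitem[Wat]{Wat} H. Watanabe, \emph{Classical weight modules over $\imath$quantum groups}, arXiv:1912.11157.

\end{thebibliography}

\end{document}
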